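\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HC}[1]{\mathcal{H}^{#1}_\infty}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Sharp dimension distortion]{On the sharp dimension distortion under compactly H\"older and fractionally smooth mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each compact set $E$ we compute the largest Hausdorff, intermediate, or Minkowski dimension of an image of $E$ in $\R^m$ under a $(p,\alpha)$-compactly H\"older mapping. It equals $pd/(\alpha p+d)$, where $d$ is the dimension profile of $E$ of order $\alpha pm/(p-m)$ if $m<p$, and the dimension of $E$ otherwise. The upper bound holds on arbitrary metric spaces and strengthens a theorem of Alvarado and Chrontsios Garitsis. It is attained, by one mapping for all these dimensions at once, on every proper locally $Q$-homogeneous space with $\alpha+Q/p\le1$. Neither the homogeneity nor this inequality can be dropped. We obtain the same formula for Newtonian, Haj\l asz--Triebel--Lizorkin and Haj\l asz--Besov mappings on Ahlfors regular spaces, and we find the exact range of smoothness in which it holds for the classical spaces on $\R^n$.
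\end{abstract}

\maketitle

\section{Introduction}

Sobolev mappings, and their Triebel--Lizorkin and Besov relatives of fractional order, are basic objects of analysis on Euclidean spaces and on metric measure spaces \cite{Tri,Haj,KYZ}. In the supercritical range they are H\"older continuous, and their H\"older coefficients on essentially disjoint balls are $p$-summable. Chrontsios Garitsis \cite{CG} turned this property into the definition of \emph{$(p,\alpha)$-compactly H\"older mappings}, which needs no measure. We write $CH^{p,\alpha}$ for that class. The smaller class of \cite{ACG}, in which the balls may have different radii, is denoted by $CH_*^{p,\alpha}$ (see Section~\ref{sec:background}).

The amount by which such mappings can increase dimension is governed by the function
\begin{equation}\label{eq:tau}
\tau(d)=\tau_{p,\alpha}(d)=\frac{pd}{\alpha p+d},\qquad 0\le d<\infty .
\end{equation}
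For $W^{1,p}$ mappings of $\R^n$, where $\alpha=1-n/p>0$, Kaufman \cite{Kau} proved that $\dim f(E)\le\tau(\dim E)$ for the Hausdorff and Minkowski dimensions, following the quasiconformal theorem of Gehring--V\"ais\"al\"a \cite{GV}. For the Hausdorff dimension, Hencl--Honz\'ik \cite{HH} treated fractional smoothness and Balogh--Tyson--Wildrick \cite{BTW} treated metric spaces with a Poincar\'e inequality. The Minkowski bound for compactly H\"older mappings of doubling spaces is in \cite{CG}. See \cite{Tys} for a survey.

The intermediate dimensions $\dim_\theta$ of Falconer--Fraser--Kempton \cite{FFK}, studied in metric spaces by Banaji \cite{Ban}, join the Hausdorff dimension ($\theta=0$) to the upper Minkowski dimension ($\theta=1$). Fraser--Tyson \cite{FT} extended Kaufman's bound to them, and showed that for each compact set it is attained in $W^{1,p}(\R^n:\R^n)$. Alvarado and Chrontsios Garitsis \cite[Theorem~1.1]{ACG} then proved that
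\begin{equation}\label{eq:old}
\dim_\theta f(E)\le\max\{\tau(\dim_\theta E),\ \dim_\theta E\},\qquad 0<\theta<1,
\end{equation}
for $f\in CH_*^{p,\alpha}(X:Y)$, provided that $X$ is doubling and both $X$ and $Y$ are uniformly perfect.

For a given set and a given target, \eqref{eq:old} need not be attained, even when $X=Y=\R$. We show that the correct quantity is a \emph{dimension profile}. Profiles were introduced by Falconer--Howroyd \cite{FH} to describe orthogonal projections, and the intermediate profiles $\dim^t_\theta E$ are due to Burrell--Falconer--Fraser \cite{BFF} and Burrell \cite{Bur}. They satisfy $\dim_\theta^tE\le\min\{t,\dim_\theta E\}$, and we let $\dim_\theta^\infty=\dim_\theta$. Set $\tau(\infty)=\infty$ and
\[
t_m=\frac{\alpha pm}{p-m}\quad\text{if }0<m<p,\qquad t_m=\infty\quad\text{if }m\ge p,
\]
so that $\tau(t_m)=m$ when $m<p$. Our first result says that $\tau$ acts on both the order and the value of a profile.

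\begin{theorem}\label{thm:upper}
Let $X$ and $Y$ be arbitrary metric spaces, $p,\alpha\in(0,\infty)$ and $f\in CH^{p,\alpha}(X:Y)$. If $E\subset X$ has compact closure, then
\begin{equation}\label{eq:profile}
\dim_\theta^{\tau(t)}f(E)\le\tau(\dim_\theta^tE)\qquad\text{for all }\theta\in[0,1],\ t\in(0,\infty].
\end{equation}
In particular, $\dim_\theta f(E)\le\tau(\dim_\theta E)$. If $f(E)$ is $m$-homogeneous, for instance if $Y=\R^m$, then
\begin{equation}\label{eq:target}
\dim_\theta f(E)\le\tau(\dim_\theta^{t_m}E).
\end{equation}
\end{theorem}

Already the case $t=\infty$ removes the maximum from \eqref{eq:old}, along with the doubling and uniform perfectness assumptions. It also applies to the larger class $CH^{p,\alpha}$, which was not expected to suffice for intermediate dimensions in general \cite[Section~2]{ACG2}. Formally putting $p=\infty$ in \eqref{eq:target} gives Burrell's bound $\alpha^{-1}\dim_\theta^{\alpha m}E$ for H\"older mappings \cite{Bur}. Our second result is that \eqref{eq:target} is exact for every set.

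\begin{theorem}\label{thm:exact}
Let $(X,d_X,\mu)$ be a proper, locally $Q$-homogeneous metric measure space, and suppose that $\alpha+Q/p\le1$. For every compact $E\subset X$ and every $m\in\N$ there is a random mapping $F\in CH_*^{p,\alpha}(X:\R^m)$ with the following property. For each fixed $g\in CH^{p,\alpha}(X:\R^m)$, almost surely $f=g+F$ satisfies
\begin{equation}\label{eq:exact}
\dim_\theta f(E)=\tau(\dim_\theta^{t_m}E)\qquad\text{for all }\theta\in[0,1].
\end{equation}
\end{theorem}

By \cite{LS}, the hypotheses can be met on any complete space of Assouad dimension less than $p(1-\alpha)$. If $X=\R^n$ and $\alpha+n/p>1$, then all compactly H\"older mappings are constant, so on $\R^n$ the problem is settled for all parameters. Without homogeneity the theorem is false (Example~\ref{ex:nondoubling}).

On a complete $Q$-Ahlfors regular space with a $p$-Poincar\'e inequality, $p>Q\ge1$, the class $CH^{p,1-Q/p}(X:\R^m)$ consists exactly of the continuous mappings in the Newtonian class $N^{1,p}_{\rm loc}(X:\R^m)$, by \cite[Theorem~1.1]{ACG2}. The two theorems therefore give the following.

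\begin{corollary}\label{cor:newton}
Let $X$ be such a space, $E\subset X$ compact and $\theta\in[0,1]$. The maximum of $\dim_\theta f(E)$ over continuous $f\in N^{1,p}_{\rm loc}(X:\R^m)$ equals $pd/(p-Q+d)$, where
\[
d=\dim_\theta^{m(p-Q)/(p-m)}E\quad\text{if }m<Q,\qquad d=\dim_\theta E\quad\text{if }m\ge Q.
\]
\end{corollary}

For $X=\R^n$ and $m=n$ this is the theorem of Kaufman and Fraser--Tyson. For $m<n$ and $\theta>0$ it appears to be new even for $W^{1,p}(\R^n:\R^m)$.

We next consider the Haj\l asz--Triebel--Lizorkin spaces $\dot M^s_{p,q}$ and the Haj\l asz--Besov spaces $\dot N^s_{p,q}$.

\begin{theorem}\label{thm:hajlasz}
Let $(X,d_X,\mu)$ be a metric measure space, $p,Q\in(0,\infty)$, $q\in(0,\infty]$ and $\alpha=s-Q/p>0$.
\begin{enumerate}
\item[(i)] Suppose that $E\subset X$ has compact closure, and that $\mu(B(x,r))\ge br^Q$ for some $b,r_0>0$, all $x\in E$ and all $r\le r_0$. If $Y$ is a metric space and $f$ is a continuous mapping in $\dot M^s_{p,q}(X:Y)$ or in $\dot N^s_{p,q}(X:Y)$, then all conclusions of Theorem~\ref{thm:upper} hold.
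\item[(ii)] Suppose that $X$ is proper and $Q$-Ahlfors regular, and that either $s<1$, or $s=1$ and $q=\infty$. For every compact $E\subset X$ and $m\in\N$, some continuous $f\in\dot M^s_{p,q}(X:\R^m)\cap\dot N^s_{p,q}(X:\R^m)$ satisfies \eqref{eq:exact}.
\end{enumerate}
\end{theorem}

Thus the optimal bound does not depend on $q$. In \cite[Theorem~1.3]{ACG} the measure is locally homogeneous, and for Besov mappings with $q>p$ the bound involves the larger function $\tau_{q,\alpha}$. The classical spaces on $\R^n$ are non-trivial also for $s>1$, and there the formula persists up to an exact threshold.

\begin{theorem}\label{thm:classical}
Let $p\in(0,\infty)$, $q\in(0,\infty]$ and $\alpha=s-n/p>0$. Let $\mathcal A$ be $B^s_{p,q}(\R^n:\R^m)$ or $F^s_{p,q}(\R^n:\R^m)$, regarded as a space of continuous mappings. The identity
\[
\max_{f\in\mathcal A}\dim_\theta f(E)=\tau(\dim_\theta^{t_m}E)
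\]
holds for all compact $E\subset\R^n$ and all $\theta\in[0,1]$ if and only if $s\le1+(n-m)_+/p$.
\end{theorem}

These results remain true, with the same extremal mappings, if all dimensions and profiles are replaced by their lower versions. The proofs build on Kaufman's stopping time and random series \cite{Kau}, on the later use of such series in \cite{BMT,BTW,FT}, and on the energy method of \cite{BFF,Bur}. What links them to the profiles is an identity between two gauge functions (Lemma~\ref{lem:identity}), which drives both the upper and the lower bound.

Section~\ref{sec:background} recalls the mapping classes and describes the profiles by covers. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, Theorem~\ref{thm:exact} in Section~\ref{sec:lower}, and Theorems~\ref{thm:hajlasz} and~\ref{thm:classical} in Section~\ref{sec:fractional}. Section~\ref{sec:examples} contains examples.

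\section{Background}\label{sec:background}

\subsection{Metric spaces and dimension profiles}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points, scales and indices that vary in the argument. Open and closed balls are denoted by $B(x,r)$ and $\overline B(x,r)$, and $|U|$ is the diameter of $U$. A set is $r$-separated if its distinct points are at distance at least $r$. A bounded set $E$ is \emph{$t$-homogeneous} if, for some $C$, every $U\subset E$ can be covered by $C(|U|/\delta)^t$ sets of diameter at most $\delta$ whenever $0<\delta<|U|$.

For $\theta\in[0,1]$, $\delta\in(0,1)$ and $0<d<t\le\infty$, define the non-decreasing gauge
\[
\psi(r)=\psi^{d,t}_{\theta,\delta}(r)=
\begin{cases}
\delta^{d/\theta},&0\le r\le\delta^{1/\theta},\\
r^d,&\delta^{1/\theta}\le r\le\delta,\\
\delta^d(r/\delta)^t,&r>\delta.
\end{cases}
\]
Here $\delta^{1/0}=0$, and the last line is $+\infty$ if $t=\infty$. If $t<\infty$, then
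\begin{equation}\label{eq:doubling}
\psi(\lambda r)\le\lambda^t\psi(r)\qquad\text{for }\lambda\ge1,
\end{equation}
and $\psi$ changes by a bounded factor when $\delta$ does. Let $\HC{\psi}(E)$ be the infimum of $\sum_i\psi(|U_i|)$ over countable covers $\{U_i\}$ of $E$. We set
\[
\dim^t_\theta E=\inf\Bigl\{d\in(0,t):\ \limsup_{\delta\to0}\HC{\psi}(E)<\infty\Bigr\},
\]
and $\dim_\theta^tE=t$ if there is no such $d$. The lower profile is defined with $\liminf$. Since $\psi^{d',t}_{\theta,\delta}\le\delta^{d'-d}\psi^{d,t}_{\theta,\delta}$ for $d<d'$, we have
\begin{equation}\label{eq:critical}
\HC{\psi}(E)=O(\delta^\eta)\ \text{ for some }\eta>0\qquad\text{whenever }\dim_\theta^tE<d<t.
\end{equation}
For the lower profile this holds along a sequence $\delta\to0$.

We write $\dim_\theta=\dim_\theta^\infty$. Then $\dim_0=\dim_H$ is the Hausdorff dimension and $\dim_1=\dim_B$ is the upper Minkowski dimension. For $0<\theta<1$ this is the intermediate dimension used in \cite{FFK,Ban,ACG}, because in a uniformly perfect space a set of diameter less than $\delta^{1/\theta}$ can be enlarged to one of diameter comparable to $\delta^{1/\theta}$. All these quantities are unchanged when the metric is multiplied by a constant.

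\begin{lemma}\label{lem:basic}
The upper and lower profiles have the following properties.
\begin{enumerate}
\item[(i)] $\dim_\theta^tE$ is non-decreasing in $t$ and in $\theta$.
\item[(ii)] $\dim^t_{\theta'}E\ge(\theta'/\theta)\dim_\theta^tE$ for $0<\theta'<\theta$.
\item[(iii)] If $E$ is $t$-homogeneous, then $\dim_\theta^tE=\dim_\theta E$.
\item[(iv)] $\dim_0^tE=\min\{t,\dim_HE\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gauge is non-decreasing in $t$ and $\theta$, which gives (i). For (ii), note that $\psi^{d,t}_{\theta,\delta}\le\psi^{d',t}_{\theta',\delta}$ when $d'=d\theta'/\theta$. In (iii) we have $\dim_\theta E\le\dim_BE\le t$. Moreover, cutting each covering set of diameter greater than $\delta$ into pieces of diameter at most $\delta$ shows that the contents for $t$ and for $\infty$ are comparable. In (iv), the content vanishes if $d>\dim_HE$. If $d<\dim_HE$, it is bounded below by the positive $d$-dimensional Hausdorff content, and \eqref{eq:critical} applies.
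\end{proof}

We need the usual two links between contents and measures. Put
\[
I_\psi(\sigma)=\iint\frac{d\sigma(x)\,d\sigma(y)}{\psi(d_X(x,y))}.
\]

\begin{lemma}\label{lem:frostman}
Let $E\subset X$ be compact, $\theta>0$ and $t<\infty$.
\begin{enumerate}
\item[(i)] There is a finitely supported measure $\sigma$ on $E$ with $\HC{\psi}(E)\le2\cdot8^t\sigma(E)$ and $\sigma(\overline B(x,r))\le\psi(r)$ for all $x\in E$, $r\ge0$.
\item[(ii)] $\HC{\psi}(E)\ge1/I_\psi(\sigma)$ for every Borel probability measure $\sigma$ on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ be a maximal $\delta^{1/\theta}$-separated subset of $E$. Among the measures on $Z$ that satisfy the ball condition for $r\ge\delta^{1/\theta}$, and hence for all $r$, choose $\sigma$ of largest total mass. Each $z\in Z$ lies in a ball $\overline B(x,r)$, with $x\in E$ and $r\ge\delta^{1/\theta}$, of measure at least $\psi(r)/2$. Otherwise we could add the mass $\psi(0)/2$ at $z$. From these finitely many balls select disjoint ones $\overline B(x_i,r_i)$ whose triples cover $Z$. The balls $\overline B(x_i,4r_i)$ cover $E$, so $\HC{\psi}(E)\le\sum_i\psi(8r_i)\le2\cdot8^t\sigma(E)$.

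(ii) It suffices to consider covers by disjoint Borel sets $U_i$. By the Cauchy--Schwarz inequality,
\[
1=\Bigl(\sum_i\sigma(U_i)\Bigr)^2\le\sum_i\frac{\sigma(U_i)^2}{\psi(|U_i|)}\sum_i\psi(|U_i|)\le I_\psi(\sigma)\sum_i\psi(|U_i|).\qedhere
\]
\end{proof}

\begin{remark}
Summation over dyadic annuli shows that the measure in (i) satisfies $I_\psi(\sigma/\sigma(E))\lesssim\log(2/\delta)/\sigma(E)$. So $\HC{\psi}(E)$ equals $1/\inf I_\psi$, the infimum being over probability measures on $E$, up to a logarithmic factor. The kernel used in \cite{BFF,Bur} at the scale $\delta^{1/\theta}$ is $\delta^{d/\theta}/\psi$. Hence our profiles are the ones defined there by capacities. A covering gauge of similar shape is used at large scales by Li and Xi \cite{LX}.
\end{remark}

\subsection{Classes of mappings}
For $f:X\to Y$ and $B\subset X$, let $|f|_{\alpha,B}$ be the supremum of $d_Y(f(x),f(y))/d_X(x,y)^\alpha$ over distinct $x,y\in B$.

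\begin{definition}[\cite{CG,ACG}]
We write $f\in CH_*^{p,\alpha}(X:Y)$ if for every compact $K\subset X$ and $\eps\in(0,1)$ there are $r_K,C_K>0$ such that
\[
\sum_i|f|^p_{\alpha,B(x_i,r_i)}\le C_K
\]
whenever the balls $B(x_i,r_i)$ meet and cover $K$, have radii $r_i<r_K$, and the balls $B(x_i,\eps r_i)$ are pairwise disjoint. We write $f\in CH^{p,\alpha}(X:Y)$ if this is required only when all the radii are equal.
\end{definition}

Such mappings are continuous, and both classes are vector spaces when $Y=\R^m$.

In a \emph{metric measure space} $(X,d_X,\mu)$, the Borel measure $\mu$ is positive and finite on balls. The space is \emph{locally $Q$-homogeneous} if for each compact $K$ there are $C,R_K>0$ with
\begin{equation}\label{eq:hom}
\mu(B(x,R))\le C(R/r)^Q\mu(B(x,r)),\qquad x\in K,\quad 0<r<R<R_K.
\end{equation}
By compactness, $R_K$ may be taken as large as we wish at the cost of increasing $C$. The space is \emph{$Q$-Ahlfors regular} if $\mu(B(x,r))$ is comparable to $r^Q$ for $0<r<|X|$.

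Following \cite{KYZ}, a sequence $(g_l)_{l\in\Z}$ of non-negative measurable functions is a \emph{fractional $s$-gradient} of $f$ if there is a null set $N$ such that
\[
d_Y(f(x),f(y))\le d_X(x,y)^s\,(g_l(x)+g_l(y))
\]
whenever $x,y\notin N$ and $2^{-l-1}\le d_X(x,y)<2^{-l}$. The spaces $\dot M^s_{p,q}(X:Y)$ and $\dot N^s_{p,q}(X:Y)$ consist of the mappings with such a gradient in $L^p(X,\ell^q)$ and in $\ell^q(L^p(X))$, respectively. Both are contained in $\dot N^s_{p,\infty}(X:Y)$. The Haj\l asz--Sobolev space $\dot M^{s,p}$ is $\dot M^s_{p,\infty}$.

\section{Dimension profiles under compactly H\"older mappings}\label{sec:upper}

The idea of the proof is as follows. We encode the oscillation of $f$ by measures, so that a piece of size $r$ and mass at most $\psi(r)$ has an image of size at most $r^\alpha\psi(r)^{1/p}$. For the right gauge in the target, this image costs exactly $\psi(r)$. Starting from an efficient cover of $E$, we pass to smaller scales at each point until the mass falls below $\psi(r)$. The additional pieces are paid for by the mass found one scale earlier, so we never have to count the children of a ball.

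Given $\psi=\psi^{d,t}_{\theta,\delta}$, we use from now on the notation
\begin{equation}\label{eq:notation}
D=\tau(d),\quad T=\tau(t),\quad\Delta=\delta^{d/D},\quad\Psi=\psi^{D,T}_{\theta,\Delta},\quad h(r)=r^\alpha\psi(r)^{1/p}.
\end{equation}

\begin{lemma}\label{lem:identity}
$\Psi(h(r))=\psi(r)$ whenever $\psi(r)<\infty$.
\end{lemma}

\begin{proof}
We have $\alpha+d/p=d/D$ and $\Delta^D=\delta^d$. If $r\le\delta^{1/\theta}$, then $h(r)\le\Delta^{1/\theta}$ and both sides equal $\delta^{d/\theta}$. If $\delta^{1/\theta}\le r\le\delta$, then $h(r)=r^{d/D}\in[\Delta^{1/\theta},\Delta]$ and both sides equal $r^d$. If $r>\delta$ and $t<\infty$, then $\alpha+t/p=t/T$ gives $h(r)=\Delta(r/\delta)^{t/T}>\Delta$, and both sides equal $\delta^d(r/\delta)^t$.
\end{proof}

\begin{definition}
A mapping $f$ is \emph{$(p,\alpha)$-controlled} on $E\subset X$ if there are $k_0\in\N$ and Borel measures $\nu_k$ on $X$, $k\ge k_0$, such that $M=\sum_k\nu_k(X)<\infty$ and
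\begin{equation}\label{eq:control}
d_Y(f(x),f(y))\le2^{-k\alpha}\max\bigl\{\nu_k(B(x,2^{-k})),\,\nu_k(B(y,2^{-k}))\bigr\}^{1/p}
\end{equation}
for all $k\ge k_0$ and all $x,y\in E$ with $d_X(x,y)\le2^{3-k}$.
\end{definition}

\begin{proposition}\label{prop:upper}
If $f$ is $(p,\alpha')$-controlled on $E$ for every $\alpha'\in(0,\alpha)$, then \eqref{eq:profile} holds.
\end{proposition}

\begin{proof}
The functions $\tau_{p,\alpha'}$ decrease to $\tau_{p,\alpha}$ as $\alpha'\uparrow\alpha$. By Lemma~\ref{lem:basic}(i), it is therefore enough to prove \eqref{eq:profile} for a $(p,\alpha)$-controlled mapping. There is nothing to prove if $\dim_\theta^tE=t$, so fix $d$ with $\dim_\theta^tE<d<t$.

By \eqref{eq:critical}, for all small $\delta$ there are a countable partition $\{U_i\}$ of $E$ and positive numbers $r_i\ge|U_i|$ with $\sum_i\psi(r_i)\le1$. (For lower profiles, let $\delta\to0$ along a sequence.) Define integers $k_i$ by $2^{-k_i}\le r_i<2^{1-k_i}$. Since $\psi(r_i)\le1$ forces $r_i\le\delta^{1-d/t}$, we have $k_i\ge k_0$ once $\delta$ is small. For $x\in U_i$, let $k(x)$ be the least $k\ge k_i$ such that
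\[
\nu_k(B(x,2^{-k}))\le\psi(2^{-k}),
\]
and let $S$ be the set of points for which no such $k$ exists.

If $V\subset E$ is non-empty, $k(x)=k$ on $V$ and $|V|\le2^{3-k}$, then $|f(V)|\le h(2^{-k})$ by \eqref{eq:control}. Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:cost}
\Psi(|f(V)|)\le\psi(2^{-k}).
\end{equation}
This applies to the sets $\{x\in U_i:k(x)=k_i\}$, whose images therefore have total cost at most $1$.

Next let $G_k$ be the set of all $x$ with $k(x)=k>k_i$, where $U_i$ is the set containing $x$. Each $x\in G_k$ satisfies
\[
\nu_{k-1}(B(x,2^{1-k}))>\psi(2^{1-k})\ge\psi(2^{-k}).
\]
Hence a $2^{2-k}$-separated subset of $G_k$ has at most $\nu_{k-1}(X)/\psi(2^{-k})$ points, and $G_k$ is a union of at most this many sets of diameter at most $2^{3-k}$. By \eqref{eq:cost} their images have total cost at most $\nu_{k-1}(X)$. Summing over $k$, we get
\begin{equation}\label{eq:content}
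\HC{\Psi}(f(E\setminus S))\le1+M.
\end{equation}

If $\theta>0$, then $S$ is empty, because $\nu_k(X)\to0$ while $\psi(0)>0$. So \eqref{eq:content} yields $\dim_\theta^Tf(E)\le D$, and we let $d$ decrease to $\dim_\theta^tE$.

If $\theta=0$, we may take $t=\infty$ by Lemma~\ref{lem:basic}(iv). For every $k\ge k_i$, each $x\in S\cap U_i$ satisfies $\nu_k(B(x,2^{-k}))>2^{-kd}$. So $S\cap U_i$ is covered by $M2^{kd}$ balls of radius $2^{1-k}$, and $\dim_B(S\cap U_i)\le d$. The case $\theta=1$, applied to these sets, gives $\dim_Hf(S)\le D$. Together with \eqref{eq:content}, this shows that for $D'>D$ the $D'$-dimensional Hausdorff content of $f(E)$ is at most $\Delta^{D'-D}(1+M)$. Letting $\delta\to0$ gives $\dim_Hf(E)\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $Z_k$ be a maximal $2^{-k}$-separated subset of $\overline E$, and let $c_{k,z}=|f|_{\alpha,B(z,10\cdot2^{-k})}$ for $z\in Z_k$. The definition of $CH^{p,\alpha}$, with $K=\overline E$ and $\eps=1/20$, shows that $\sum_zc_{k,z}^p\le C_K$ for all large $k$. Given $\alpha'<\alpha$, let $\nu_k$ place the mass
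\[
8^{\alpha p}\,2^{-k(\alpha-\alpha')p}\,c_{k,z}^p
\]
at each $z\in Z_k$. The total masses are summable in $k$. If $x,y\in E$ and $d_X(x,y)\le2^{3-k}$, choose $z\in Z_k\cap B(x,2^{-k})$. Then
\[
d_Y(f(x),f(y))\le8^\alpha2^{-k\alpha}c_{k,z}\le2^{-k\alpha'}\nu_k(B(x,2^{-k}))^{1/p}.
\]
So $f$ is $(p,\alpha')$-controlled on $E$, and Proposition~\ref{prop:upper} gives \eqref{eq:profile}. Taking $t=t_m$ and applying Lemma~\ref{lem:basic}(iii) to $f(E)$ gives \eqref{eq:target}.
\end{proof}

\begin{remark}
In a complete doubling space, bounded sets have compact closure. In an incomplete space boundedness is not enough, in Theorem~\ref{thm:upper} or in \eqref{eq:old}. For example, the locally Lipschitz function $1/\log(1/x)$ on $X=(0,1)$ maps $\{e^{-k}:k\in\N\}$, which has Minkowski dimension zero, onto $\{1/k:k\in\N\}$.
\end{remark}

\section{Extremal compactly H\"older mappings}\label{sec:lower}

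Throughout this section $X$ is proper and locally $Q$-homogeneous, and $E\subset X$ is compact. After multiplying the metric by a power of $2$, we assume that $|E|\le1$.

Suppose that $z\in E$ and $R\le6$. If the balls $B(x_i,\eps r_i)$ are pairwise disjoint, with $r_i\le R$ and $d_X(x_i,z)\le3R$, then
\begin{equation}\label{eq:packing}
\sum_i(r_i/R)^Q\le C_\eps .
\end{equation}
Indeed, $B(x_i,\eps r_i)\subset B(z,4R)\subset B(x_i,7R)$. So \eqref{eq:hom} gives $(r_i/R)^Q\mu(B(z,4R))\lesssim\mu(B(x_i,\eps r_i))$, and we sum over $i$. In particular, $E$ is $Q$-homogeneous.

\subsection{A random series}
For $k\ge0$ let $Z_k$ be a maximal $2^{-k}$-separated subset of $E$. By \eqref{eq:packing}, the balls $B(z,9\cdot2^{-k})$, $z\in Z_k$, have overlap bounded independently of $k$. Let $\phi_{k,z}:X\to[0,1]$ be any continuous function which equals $1$ on $B(z,2^{-k})$ and vanishes outside $B(z,2^{1-k})$. Given a finite measure $\nu$ on $E$, put
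\[
\gamma_k=2^{-\sqrt k},\qquad a_{k,z}=\gamma_k2^{-k\alpha}\,\nu(B(z,9\cdot2^{-k}))^{1/p}.
\]
The bounded overlap gives
\begin{equation}\label{eq:coeff}
\sum_{z\in Z_k}a_{k,z}^p\lesssim\gamma_k^p\,2^{-k\alpha p}.
\end{equation}
Let $\xi_{k,z}$ be independent random vectors, uniformly distributed in the unit ball of $\R^m$, and define
\begin{equation}\label{eq:series}
F=\sum_{k\ge0}F_k,\qquad F_k=\sum_{z\in Z_k}a_{k,z}\,\xi_{k,z}\,\phi_{k,z}.
\end{equation}
The series converges uniformly. The following proposition holds for all $p,\alpha\in(0,\infty)$.

\begin{proposition}\label{prop:lower}
The measure $\nu$ can be chosen so that, for each continuous $g:E\to\R^m$, almost surely
\[
\dim_\theta(g+F)(E)\ge\tau(\dim_\theta^{t_m}E)\qquad\text{for all }\theta\in[0,1].
\]
\end{proposition}

\begin{proof}
Let $t=\min\{t_m,Q\}$. Then $\dim_\theta^tE=\dim_\theta^{t_m}E$ by Lemma~\ref{lem:basic}, and $T=\tau(t)$ satisfies $T\le m$ and $T<p$.

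\emph{Step 1: the measure.} Fix summable weights $w_{\theta,d}\in(0,1)$, indexed by the rational pairs $(\theta,d)\in[0,1]\times(0,t)$. For $\theta>0$, call $j\in\N$ \emph{good} for $(\theta,d)$ if $\HC{\psi}(E)\ge2\cdot8^t$ when $\delta=2^{-j}$. In that case Lemma~\ref{lem:frostman}(i) provides a probability measure $\sigma_{\theta,d,j}$ on $E$ with
\begin{equation}\label{eq:ball}
\sigma_{\theta,d,j}(\overline B(x,r))\le\psi(r),\qquad x\in E,\ r\ge0.
\end{equation}
If $d<\dim_\theta^tE$, infinitely many $j$ are good. If $d$ is less than the lower profile, all large $j$ are good. For $d<\dim_0^tE$, Frostman's lemma in compact metric spaces \cite[Theorem~8.17]{Mat} provides a probability measure $\sigma_d$ on $E$ with $\sigma_d(B(x,r))\le C_dr^d$. Let
\[
\nu=\sum w_{\theta,d}\,j^{-2}\sigma_{\theta,d,j}+\sum w_{0,d}\,\sigma_d,
\]
where the sums run over all the measures just defined.

\emph{Step 2: small increments are unlikely.} Write $G=g+F$. For distinct $x,y\in E$ define $k$ by $2^{2-k}\le d_X(x,y)<2^{3-k}$, and set
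\[
a(x,y)=\gamma_k2^{-k\alpha}\,\nu(B(x,2^{3-k}))^{1/p}.
\]
Set also $a(x,x)=0$. If $z\in Z_k\cap B(x,2^{-k})$, then $\phi_{k,z}(x)=1$, $\phi_{k,z}(y)=0$ and $a_{k,z}\ge a(x,y)$. Conditionally on the other random vectors, $G(x)-G(y)$ is a translate of $a_{k,z}\xi_{k,z}$. Hence
\begin{equation}\label{eq:smallball}
\mathbb P\bigl(|G(x)-G(y)|\le\rho\bigr)\le\min\{1,(\rho/a(x,y))^m\},\qquad\rho>0.
\end{equation}

\emph{Step 3: rational $\theta>0$.} Fix a rational $d\in(0,\dim_\theta^tE)$ and a good $j$. Let $\delta=2^{-j}$ and $\sigma=\sigma_{\theta,d,j}$, and use the notation \eqref{eq:notation}. Constants below do not depend on $j$.

Since $T\le m$, \eqref{eq:doubling} shows that the right side of \eqref{eq:smallball} is at most $\Psi(\rho)/\Psi(a(x,y))$. Moreover, for all $v\ge0$,
\[
\frac1{\Psi(v)}\le1+2^T\sum_\rho\frac{\mathbf 1_{\{v\le\rho\}}}{\Psi(\rho)},
\]
where $\rho$ runs over the $O(j)$ numbers $2^l\Delta^{1/\theta}<2$ with $l=0,1,\dots$. Therefore
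\begin{equation}\label{eq:expect}
\mathbb E\,\frac1{\Psi(|G(x)-G(y)|)}\lesssim1+\frac j{\Psi(a(x,y))}.
\end{equation}

Fix $x\in E$ and integrate $1/\Psi(a(x,y))$ against $d\sigma(y)$. By \eqref{eq:ball}, the ball $\overline B(x,\delta^{1/\theta})$ contributes at most $\psi(0)/\Psi(0)=1$. Every other point lies in an annulus $2^{2-k}\le d_X(x,y)<2^{3-k}$ with $0\le k\le3+j/\theta$. For such $k$ put
\[
r=2^{3-k},\qquad u=\sigma(B(x,r))\le\psi(r),\qquad\lambda=8^{-\alpha}\gamma_k(w_{\theta,d}j^{-2})^{1/p}\le1.
\]
On the annulus we have $a(x,y)\ge\lambda r^\alpha u^{1/p}=\lambda(u/\psi(r))^{1/p}h(r)$. Using $T<p$, \eqref{eq:doubling} and Lemma~\ref{lem:identity}, we obtain
\[
\Psi(a(x,y))\ge\lambda^p\frac u{\psi(r)}\Psi(h(r))=\lambda^pu.
\]
The annulus has measure at most $u$, so it contributes at most $\lambda^{-p}\le2^{C\sqrt j}$.

It now follows from \eqref{eq:expect} that $\mathbb E\,I_\Psi(G_\#\sigma)\le2^{C'\sqrt j}$. By Markov's inequality, the Borel--Cantelli lemma and Lemma~\ref{lem:frostman}(ii), almost surely
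\[
\HC{\Psi}(G(E))\ge j^{-2}2^{-C'\sqrt j}\qquad\text{for all large good }j.
\]
Since $\Delta=2^{-jd/D}$, \eqref{eq:critical} gives $\dim_\theta G(E)\ge\dim_\theta^TG(E)\ge\tau(d)$. If all large $j$ are good, the same holds for the lower dimensions, because the contents at comparable scales are comparable.

\emph{Step 4: $\theta=0$.} Fix rational numbers $0<d<\dim_0^tE$ and $0<D'<D=\tau(d)$. As $D'<m$, \eqref{eq:smallball} gives $\mathbb E|G(x)-G(y)|^{-D'}\lesssim a(x,y)^{-D'}$. With $u=\sigma_d(B(x,2^{3-k}))\lesssim2^{-kd}$, the integral of $a(x,y)^{-D'}$ against $d\sigma_d(y)$ over the $k$-th annulus is at most a constant times
\[
\gamma_k^{-D'}2^{k\alpha D'}u^{1-D'/p}\lesssim\gamma_k^{-D'}2^{-kd(1-D'/D)}.
\]
This is summable in $k$, and $\sigma_d$ has no atoms. So $G_\#\sigma_d$ almost surely has finite $D'$-energy, and $\dim_HG(E)\ge D'$.

Steps 3 and 4 involve countably many events. Thus almost surely $\dim_\theta G(E)\ge\tau(\dim_\theta^tE)$ for all rational $\theta\in[0,1]$. Approximating an irrational $\theta$ from below and using Lemma~\ref{lem:basic}(i),(ii) completes the proof.
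\end{proof}

\subsection{The proof of Theorem~\ref{thm:exact}}
In \eqref{eq:series} take
\begin{equation}\label{eq:bump}
\phi_{k,z}(x)=\min\{1,(2-2^kd_X(x,z))_+\}.
\end{equation}
By Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower}, it only remains to show that $F\in CH_*^{p,\alpha}$.

Let $B_i=B(x_i,r_i)$ be balls with $r_i<1$ such that the balls $B(x_i,\eps r_i)$ are pairwise disjoint. We have $|\phi_{k,z}(x)-\phi_{k,z}(y)|\le\min\{1,2^kd_X(x,y)\}$ and $(1-\alpha)p\ge Q$. Hence
\[
|\phi_{k,z}|^p_{\alpha,B_i}\lesssim2^{k\alpha p}\min\{1,2^kr_i\}^{(1-\alpha)p}\le2^{k\alpha p}\min\{1,2^kr_i\}^Q,
\]
and the left side vanishes unless $B_i$ meets $B(z,2^{1-k})$. Apply \eqref{eq:packing} with $R=2^{-k}$ to those of these balls that have $r_i\le2^{-k}$. For each $l=0,\dots,k-1$, apply it with $R=2^{-l}$ to those that have $2^{-l-1}<r_i\le2^{-l}$. This gives
\[
\sum_i|\phi_{k,z}|^p_{\alpha,B_i}\lesssim(k+1)2^{k\alpha p}.
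\]
For fixed $k$, only boundedly many $\phi_{k,z}$ are non-zero at a given pair of points. So $|F_k|_{\alpha,B_i}\lesssim\max_za_{k,z}|\phi_{k,z}|_{\alpha,B_i}$, and \eqref{eq:coeff} yields
\[
\sum_i|F_k|^p_{\alpha,B_i}\lesssim(k+1)\gamma_k^p.
\]
With $\kappa=\min\{1,p\}$ we conclude that
\[
\Bigl(\sum_i|F|^p_{\alpha,B_i}\Bigr)^{\kappa/p}\lesssim\sum_k(k+1)^{\kappa/p}\gamma_k^\kappa<\infty,
\]
where the implied constant depends on $\eps$ but not on the balls. \qed

\begin{remark}
Suppose that $d_X^s$ is a metric for some $s\ge\alpha+Q/p$. Passing to this metric divides $\alpha$, $Q$, $t_m$ and the values of the profiles by $s$, and does not change the right side of \eqref{eq:exact}. So Theorem~\ref{thm:exact} remains true. This covers all $p$ and $\alpha$ when $X$ is ultrametric. Taking a $d$-regular ultrametric Cantor set and $m\ge p$, we see that the bound $\tau(d)$ in Theorem~\ref{thm:upper} is optimal for all $p,\alpha,d\in(0,\infty)$.
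\end{remark}

\section{Dimension profiles under fractionally smooth mappings}\label{sec:fractional}

\subsection{Haj\l asz--Triebel--Lizorkin and Haj\l asz--Besov spaces}
We check \eqref{eq:control} directly, by the chaining argument behind the Morrey embedding for Haj\l asz spaces (compare \cite{Haj,ACG}).

\begin{proof}[Proof of Theorem~\ref{thm:hajlasz}]
(i) Let $(g_l)$ be a fractional $s$-gradient of $f$ with null set $N$ and $\sup_l\|g_l\|_{L^p}<\infty$. Fix $s'\in(Q/p,s)$ and put $\alpha''=s'-Q/p$. The function $g=\sup_{l\ge0}2^{-l(s-s')}g_l$ lies in $L^p(X)$, and
\begin{equation}\label{eq:gradient}
d_Y(f(x),f(y))\le d_X(x,y)^{s'}(g(x)+g(y))\quad\text{if }x,y\notin N,\ d_X(x,y)<1.
\end{equation}
Let $2^{-k}\le\min\{r_0,1/20\}$, and for $x\in E$ put $A(x)=\|g\|_{L^p(B(x,2^{-k}))}$. By the lower bound on the measure, for each $j\ge k$ there is $x_j\in B(x,2^{-j})\setminus N$ with
\[
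g(x_j)\le b^{-1/p}2^{jQ/p}A(x).
\]
The continuity of $f$ and \eqref{eq:gradient} give
\[
d_Y(f(x),f(x_k))\le\sum_{j\ge k}d_Y(f(x_j),f(x_{j+1}))\lesssim2^{-k\alpha''}A(x).
\]
If $y\in E$ and $d_X(x,y)\le2^{3-k}$, choose points $y_j$ in the same way, and apply \eqref{eq:gradient} once more to $x_k$ and $y_k$. We get
\[
d_Y(f(x),f(y))\lesssim2^{-k\alpha''}\max\{A(x),A(y)\}.
\]
So $f$ is $(p,\alpha')$-controlled on $E$ for every $\alpha'<\alpha''$, with $d\nu_k=C2^{-k(\alpha''-\alpha')p}g^p\,d\mu$. Since $\alpha''\to\alpha$ as $s'\to s$, Proposition~\ref{prop:upper} gives \eqref{eq:profile}, and \eqref{eq:target} follows as before.

(ii) By (i) and Proposition~\ref{prop:lower}, it is enough to show that the series $F$ built from \eqref{eq:bump} lies in both spaces. Let $A_k=\sum_za_{k,z}\mathbf 1_{B(z,2^{1-k})}$. Ahlfors regularity, bounded overlap and \eqref{eq:coeff} give $\|A_k\|_{L^p}\lesssim\gamma_k2^{-ks}$. Also,
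\[
|F_k(x)-F_k(y)|\le\min\{1,2^kd_X(x,y)\}\,(A_k(x)+A_k(y)).
\]
If $s=1$, the constant sequence $g_l=\sum_k2^kA_k\in L^p$ is a fractional $1$-gradient of $F$, as required for $q=\infty$. If $s<1$, then
\[
g_l=2^{(l+1)s}\sum_{k\ge0}\min\{1,2^{k-l}\}A_k
\]
is a fractional $s$-gradient of $F$. With $c=\min\{s,1-s\}$ and $\kappa=\min\{1,p,q\}$ we have
\[
\sum_{l\in\Z}\|g_l\|_{L^p}^\kappa\lesssim\sum_{l\in\Z}\sum_{k\ge0}2^{-c\kappa|k-l|}\gamma_k^\kappa<\infty.
\]
The left side dominates the $\kappa$-th powers of the quasinorms of $(g_l)$ in both $L^p(X,\ell^q)$ and $\ell^q(L^p(X))$.
\end{proof}

\subsection{Classical Triebel--Lizorkin and Besov spaces}
We use the elementary embeddings, the Littlewood--Paley decomposition and the real interpolation of these spaces, for which see \cite{Tri}. Let $\mathcal D_j$ be the family of dyadic cubes $P$ of side $\ell(P)=2^{-j}$, $j\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
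Put $\beta=(1-\alpha)p$ and $l=\min\{m,n\}$. The condition on $s$ is equivalent to $\beta\ge l$. For $d>0$ we have $\tau(d)\ge d$ exactly when $d\le\beta$. If $\beta<l$, let $E$ be an $l$-dimensional cube, and let $f$ be a smooth compactly supported mapping which is an isometry on $E$. Then $\dim_\theta f(E)=l>\tau(l)$, and the identity fails.

Assume now that $\beta\ge l$, so that $p>1$ and $\alpha<1$. With $\kappa=\min\{1,q\}$ we have $B^s_{p,\kappa}\subset\mathcal A\subset B^s_{p,\infty}$.

\emph{The lower bound.} Apply Proposition~\ref{prop:lower} with $\phi_{k,z}(x)=\phi(2^k(x-z))$ for a fixed smooth bump $\phi$. By \eqref{eq:coeff}, for an integer $N>s$,
\[
\|F_k\|_{L^p}\lesssim\gamma_k2^{-ks},\qquad\|F_k\|_{W^{N,p}}\lesssim\gamma_k2^{k(N-s)}.
\]
Since $B^s_{p,\kappa}=(L^p,W^{N,p})_{s/N,\kappa}$, it follows that $\|F_k\|_{B^s_{p,\kappa}}\lesssim\gamma_k$. Hence $F\in B^s_{p,\kappa}$.

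\emph{The upper bound for $s\le1$.} For $n/p<s'<s$ we have $B^s_{p,\infty}\subset B^{s'}_{p,\infty}\subset\dot N^{s'}_{p,\infty}$, by the identification of $\dot B^{s'}_{p,\infty}$ with $\dot N^{s'}_{p,\infty}$ for $0<s'<1$ in \cite{KYZ}. Apply Theorem~\ref{thm:hajlasz}(i) with $t=t_m$ in \eqref{eq:profile}, and let $s'\to s$.

\emph{The upper bound for $s>1$.} Here $\beta<n$, so $m\le\beta$, and $t=t_m$ satisfies $t\le\beta$. Write $f=\sum_{j\ge0}f_j$, where $f_j$ has spectrum in $\{|\xi|\le2^{j+1}\}$ and $\|f_j\|_{L^p}\lesssim2^{-js}$. For $P\in\mathcal D_j$ put
\[
b_P=\sup_P\bigl(|f_j|+2^{-j}|\nabla f_j|\bigr),\qquad b_P^*=\sum_{i\ge j}\max\{b_{P'}:P'\in\mathcal D_i,\ P'\subset P\}.
\]
The Sobolev embedding on each cube and Bernstein's inequality give
\[
\sum_{P\in\mathcal D_j}b_P^p\lesssim2^{jn}\|f_j\|_{L^p}^p\lesssim2^{-j\alpha p}.
\]
By Minkowski's inequality, $\sum_{P\in\mathcal D_j}(b_P^*)^p\lesssim2^{-j\alpha p}$ as well. If $R\in\mathcal D_k$ has ancestors $P_j\in\mathcal D_j$, then $|f(R)|\lesssim\sum_{j\le k}2^{j-k}b^*_{P_j}$. Fix $\alpha'\in(0,\alpha)$, and for $P\in\mathcal D_j$ let $c_P=C(j+1)^22^{j\alpha'}b_P^*$ with $C$ large. Then $M=\sum_Pc_P^p<\infty$ and
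\begin{equation}\label{eq:osc}
|f(R)|\le\ell(R)\max_{P\supset R}c_P\,\ell(P)^{\alpha'-1}.
\end{equation}

If $\dim_\theta^tE=t$, the required bound is $\dim_\theta f(E)\le m$, which is trivial. Otherwise let $\dim_\theta^tE<d<t$, and use \eqref{eq:notation} with $\alpha'$ in place of $\alpha$. Then $m\le T<p$. Since $\alpha'+t/p\le1$, the function $h(r)/r$ is non-increasing. For small $\delta$, cover $E$ by dyadic cubes $R_i$ with $\sum_i\psi(\ell(R_i))\le1$, and let $P_i\supset R_i$ attain the maximum in \eqref{eq:osc}.

If $c_{P_i}^p\le\psi(\ell(P_i))$, then
\[
|f(R_i)|\le\ell(R_i)\,h(\ell(P_i))/\ell(P_i)\le h(\ell(R_i)),
\]
so $f(R_i)$ costs at most $\psi(\ell(R_i))$ by Lemma~\ref{lem:identity}. Otherwise replace $R_i$ by $P=P_i$. This cube also attains the maximum in \eqref{eq:osc} for $R=P$. Thus $|f(P)|\le\lambda h(\ell(P))$ with $\lambda^p=c_P^p/\psi(\ell(P))>1$, and $\Psi(|f(P)|)\le\lambda^p\psi(\ell(P))=c_P^p$. Using each such $P$ once, we obtain $\HC{\Psi}(f(E))\le1+M$. Hence
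\[
\dim_\theta f(E)=\dim_\theta^Tf(E)\le\tau_{p,\alpha'}(d).
\]
Let $\alpha'\to\alpha$ and $d\to\dim_\theta^tE$.
\end{proof}

\section{Examples and the role of the hypotheses}\label{sec:examples}

\begin{example}[The profile is needed]
Let $E_a=\{0\}\cup\{k^{-a}:k\in\N\}$ with $a>0$, and let $\theta>0$. Then $\dim_\theta E_a=\theta/(\theta+a)$ by \cite{FFK}. The formulas for fractional Brownian images in \cite{Fal,Bur} together give $\dim_\theta^tE_a=t\theta/(\theta+at)$ for $0<t<1$. Let $1/p<s<1$ and $\alpha=s-1/p$, so that $t_1<1$. Over $CH^{p,\alpha}(\R:\R)$, or over $B^s_{p,q}(\R:\R)$,
\[
\max_f\dim_\theta f(E_a)=\frac{\theta}{\theta+a\alpha},\qquad\text{whereas}\qquad\tau(\dim_\theta E_a)=\frac{\theta}{s\theta+a\alpha}.
\]
\end{example}

\begin{example}[The condition $\alpha+Q/p\le1$ is needed]
Suppose that $\alpha+n/p>1$ and $f\in CH^{p,\alpha}(\R^n:Y)$. Covering a fixed ball $K$ by balls of radius comparable to $|v|$ gives
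\[
\int_Kd_Y(f(x+v),f(x))^p\,dx\lesssim|v|^{n+\alpha p}
\]
for small $v\in\R^n$. Now fix $v$, split it into $N$ equal steps, and use this estimate on a larger ball. The integral is then $O(N^{\max\{p,1\}-n-\alpha p})$, which tends to $0$. So $f$ is constant.
\end{example}

\begin{example}[Homogeneity is needed]\label{ex:nondoubling}
Let $N_0=1$, $N_1=2$ and $N_{k+1}=N_k^2$ for $k\ge1$, and let $X=\prod_{k\ge1}\{1,\dots,N_k/N_{k-1}\}$. Fix $d>0$. If the longest common initial word of two sequences has length $k$, let their distance be $r_k=N_k^{-1/d}$. The space $X$ is compact. Its $N_k$ cylinders $W$ of length $k$ have diameter $r_k$ and product measure $r_k^d$, so $\dim_HX=d$. Also $\dim_BX=2d$.

Choose a point $x_i$ in each cylinder of length $k+1$. The balls $B(x_i,r_k)$ are disjoint, and for large $k$ each $W$ occurs $N_k$ times among the balls $B(x_i,2r_k)$. So every $f\in CH^{p,\alpha}(X:Y)$ satisfies $N_k\sum_W|f(W)|^p\lesssim r_k^{\alpha p}$. With $D=pd/(\alpha p+2d)$, H\"older's inequality gives
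\[
\sum_W|f(W)|^D\lesssim N_k^{1-D/p}\bigl(r_k^{\alpha p}/N_k\bigr)^{D/p}=1.
\]
Hence $\dim_Hf(X)\le D<\tau(d)$, and \eqref{eq:exact} fails for $E=X$, $\theta=0$ and $m\ge\tau(d)$. Since $d$ may be arbitrarily small, homogeneity in Theorem~\ref{thm:exact} cannot be replaced by a bound on $\dim_BX$.
\end{example}

\begin{remark}
We do not determine the maximum for the classical spaces beyond the threshold in Theorem~\ref{thm:classical}. Those spaces lie outside the compactly H\"older framework, and even \eqref{eq:old} can fail for them. Take $n=m=1$, $p>1$, $1<s<1+1/p$ and $\alpha<\gamma<1$. The function $|x|^\gamma$ lies locally in $B^s_{p,q}$ and maps $E_a$ onto $E_{a\gamma}$, so it strictly increases $\dim_\theta$ for every $\theta>0$. However, for small $a$ we have $\dim_\theta E_a>(1-\alpha)p$, and then the right side of \eqref{eq:old} equals $\dim_\theta E_a$.
\end{remark}

\end{document}
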